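\documentclass[10pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dsc}{sc}
\DeclareMathOperator{\nsc}{nsc}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}

\title{Large automata over two letters have no magic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
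Determinising a minimal nondeterministic finite automaton with $n$ states gives a minimal deterministic automaton with between $n$ and $2^n$ states. A number in this range that never occurs is called magic. Magic numbers are known to exist over one letter, and known not to exist over three. We prove that over two letters there are none, for every sufficiently large $n$. This settles the remaining case of a problem of Iwama, Kambayashi and Takaki, apart from finitely many $n$. The proof adapts the method by which Kov\'acs and Nagy prescribed the binary digits of the number of independent sets of a graph.
\end{abstract}

\section{Introduction}

For a regular language $L$, let $\dsc(L)$ be the number of states of its minimal complete deterministic automaton. Let $\nsc(L)$ be the least number of states of a nondeterministic automaton for $L$, with one initial state and no empty moves. The subset construction of Rabin and Scott \cite{RS} gives
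\begin{equation}\label{eq:subset}
\nsc(L)\le \dsc(L)\le 2^{\nsc(L)}.
\end{equation}
For every value of $\nsc(L)$, the upper bound is attained over a two-letter alphabet, as shown by Lupanov \cite{Lupanov}, Moore \cite{Moore}, and Meyer and Fischer \cite{MF}.

Iwama, Kambayashi and Takaki \cite{IKT} asked whether all the values between the two extremes occur as well. Following Iwama, Matsuura and Paterson \cite{IMP}, an integer $\alpha$ with $n\le\alpha\le 2^n$ is called \textit{magic} for $n$ if no language has $\nsc(L)=n$ and $\dsc(L)=\alpha$. The answer depends on the alphabet. Jir\'askov\'a \cite{J01} showed that there are no magic numbers if the alphabet may grow exponentially with $n$, and Geffert \cite{G1} reduced its size to $n+2$. Jir\'asek, Jir\'askov\'a and Szabari \cite{JJS} then used four letters, and Jir\'askov\'a \cite{J11} three. On the other hand, Geffert \cite{G2} proved that magic numbers do exist over one letter. For variants of the problem, see Holzer, Jakobi and Kutrib \cite{HJK}.

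This leaves two letters, the setting of the first papers on the subject. There the values $2^n-2^k$ and $2^n-2^k-1$ with $0\le k\le n/2-2$ were obtained in \cite{IKT}, and the values $2^n-u$ with $5\le u\le 2n-2$, subject to coprimality conditions, in \cite{IMP}. Further values were found by Matsuura and Saito \cite{MS}. Geffert \cite{G1} obtained superpolynomially many non-magic numbers, and Jir\'askov\'a \cite{J08} exponentially many. To the best of our knowledge, the known values form a vanishing proportion of the range, and the binary case has remained open.

\begin{definition}
$$\Sp(n):=\{\dsc(L): L\subseteq\{a,b\}^*\text{ is regular and }\nsc(L)=n\}.$$
\end{definition}

\begin{problem}[The binary magic number problem]
Does $\Sp(n)$ contain every integer between $n$ and $2^n$?
\end{problem}

We answer this for all but finitely many $n$.

\begin{theorem}\label{thm:main}
There is an $n_0$ such that for every $n\ge n_0$,
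$$\Sp(n)=\{n,n+1,\ldots,2^n\}.$$
\end{theorem}

The difficulty is that for $\alpha>2^{n-1}$ no state can be wasted. The two letters must generate most subsets of the state set, and at the same time they must encode the digits of $\alpha$. We let $a$ be a permutation, and show that each of its odd cycles can release one state whose image under $b$ we are then free to choose. As the cycles have coprime lengths, we get fewer than $\sqrt n$ such images, and these have to determine about $n$ binary digits.

For this we use the key idea of Kov\'acs and Nagy \cite{KN}, who studied the possible numbers of independent sets of an $n$-vertex graph. They let each transversal of a few small groups of sets control one binary digit of a count. A parity pattern, their \textit{checkered extension}, keeps all other intersection sizes constant, and blocks of digits on different scales are added together. Neve, Pokrovskiy and Shapiro \cite{NPS} have since improved their bound. A related inclusion--exclusion argument, with two groups of sets, was used by Chandran, Gajjala and Meel \cite{CGM} to construct short formulas with a given number of solutions.

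The paper is organised as follows. Section \ref{sec:prelim} collects some standard tools. In Section \ref{sec:frames} we introduce a class of automata whose reachable sets can be determined exactly. Section \ref{sec:main} contains the set system that prescribes one block of digits. In Section \ref{sec:comb} we combine such blocks to obtain all values except those within a constant of $n$ or $2^n$. These are treated in Section \ref{sec:ends}, which completes the proof. We close with two open questions.

\section{Preliminaries, notation}\label{sec:prelim}

We write $[x,y]$ for the set of integers between $x$ and $y$ inclusive, and $\log$ for the logarithm to base $2$.

\subsection{Automata}

An \textit{automaton} is a nondeterministic automaton over $\{a,b\}$ with state set $Q$. The successors of a state $v$ form the sets $a(v)$ and $b(v)$. For $Y\subseteq Q$ we put $a(Y)=\bigcup_{v\in Y}a(v)$, and similarly for $b$. A set, possibly empty, is \textit{reachable} if some word takes the initial state to exactly this set. A \textit{private word} of a state $v$ is a word accepted from $v$ and from no other state.

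Both parts of the next lemma are standard; the second is a form of the fooling set bound of Birget \cite{Birget}.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item[(a)] If every state of an automaton for $L$ has a private word, then $\dsc(L)$ is the number of reachable sets.
\item[(b)] Suppose that the words $u_1,\ldots,u_n,w_1,\ldots,w_n$ satisfy $u_iw_i\in L$ for all $i$, and $u_iw_j\notin L$ for all $j<i$. Then $\nsc(L)\ge n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Two different sets are distinguished by the private word of a state in their symmetric difference.

(b) In any automaton for $L$, take the state reached after $u_i$ on an accepting path of $u_iw_i$. If these states coincided for some $j<i$, then $u_iw_j$ would be accepted.
\end{proof}

\subsection{Rotations}

Suppose that $a$ acts as a permutation of $Q$. A \textit{rotation} of $Y\subseteq Q$ is a set $a^j(Y)$. As $a$ has finite order, $Y$ is reachable if and only if its rotations are. If the cycle lengths of $a$ are pairwise coprime, then by the Chinese remainder theorem the cycles can be rotated independently of each other. A cycle of length $1$, or its only state, is called a \textit{unit}. There may be any number of units.

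\subsection{Threshold families}

\begin{lemma}\label{lem:threshold}
Given a $T$-element set and $\lambda\in[1,2^T]$, one can choose at most $T+1$ of its subsets such that exactly $\lambda$ subsets contain a chosen one.
\end{lemma}
\begin{proof}
Identify subsets with $T$-digit binary numbers, and let $w=2^T-\lambda$. Choose $w$. For each zero digit of $w$, also choose the set consisting of this position and the more significant ones of $w$. A number contains a chosen set if and only if it is at least $w$.
\end{proof}

\section{Frames and the predecessor trick}\label{sec:frames}

\begin{definition}[Frame]\label{def:frame}
A \textit{frame} is an automaton of the following form. The letter $a$ is a permutation with pairwise coprime cycle lengths. Its cycles are:
\begin{itemize}
\itemsep0em
\item the \textit{bus} $Z=(z_0,z_1,\ldots,z_{q-1})$, where $q\ge7$ and indices are taken modulo $q$;
\item the \textit{flag cycle} $\Phi=(f_0,f_1,\ldots,f_{k-1})$, where $k\ge2$;
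\item the \textit{side cycles} $C_1,\ldots,C_R$, where $1\le R<q/2$ and $C_1$ is a unit. Each $C_i$ has a distinguished state $p_i$, its \textit{port}.
\end{itemize}
Some side cycles of odd length at least $3$ are designated as \textit{helpers}. On a helper $C_i$, let $h_i,h'_i,p_i$ be consecutive states in this order. The states $h'_i$ and the state $z_0$ are called \textit{spare}. Put $V=Q\setminus\Phi$. The letter $b$ satisfies
$$b(p_i)=\{z_i\},\quad b(z_i)=\{p_i\}\quad(1\le i\le R),\qquad b(h_i)=\{h_i,h'_i\},\qquad b(f_0)=\{z_0\},$$
and $b(v)=\{v\}$ for all other non-spare $v\in V$. For $j\ge1$, the set $b(f_j)$ is $\emptyset$ or $\{f_j\}$. The images of the spare states under $b$ are arbitrary, subject to two conditions: they avoid $z_0,z_1,\ldots,z_R$, and there are spare states $s_1,s_2$ with
$$b(s_1)=\{z_{-2},z_{-1}\},\qquad b(s_2)=\{p_1,z_{-1}\}.$$
The initial state is $z_0$, which is also the only final state.
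\end{definition}

\begin{lemma}\label{lem:private}
Every state of a frame has a private word that begins with $a$.
\end{lemma}
\begin{proof}
For a state on the bus, take a positive power of $a$ that moves it to $z_0$. Any other state is moved by a positive power of $a$ to some $p_i$ or to $f_0$. The letter $b$ then takes it to $z_i$ or $z_0$, respectively, and a further power of $a$ takes it to $z_0$. This word is private, because $a$ is a permutation and each of $z_0,\ldots,z_R$ lies in $b(v)$ for only one state $v$.
\end{proof}

\subsection{Predecessors}

Call $Y\subseteq Q$ \textit{aligned} if for every helper $C_i$ it contains both or neither of $h_i,h'_i$. An odd cycle has two consecutive states that are both in $Y$ or both outside $Y$. Hence every set can be aligned by rotating only the helpers.

\begin{lemma}[Predecessor trick]\label{lem:pre}
Let $Y$ be aligned, and let $\Sigma$ be a set of spare states with $b(\Sigma)\subseteq Y$. Suppose that every $f\in Y\cap\Phi$ lies in $b(\Sigma)$ or satisfies $b(f)=\{f\}$. Put
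$$Y^\Sigma=\Sigma\cup\{v\text{ not spare}: b(v)\subseteq Y,\ b(v)\not\subseteq b(\Sigma)\}.$$
Then $b(Y^\Sigma)=Y$ and
$$|Y^\Sigma|\le |Y|+|\Sigma|-|b(\Sigma)|.$$
The inequality is strict if $h_i,h'_i\in Y\setminus b(\Sigma)$ for some helper $C_i$. Moreover, $f_0\in Y^\Sigma$ if and only if $z_0\in Y$.
\end{lemma}
\begin{proof}
The images of the non-spare states are pairwise disjoint and cover $V$. Apart from the pairs $\{h_i,h'_i\}$, they have at most one element. So $Y\cap V$ is a union of such images, while $Y\cap\Phi$ is covered by assumption. This gives $b(Y^\Sigma)=Y$. Each non-spare state of $Y^\Sigma$ accounts for at least one element of $Y\setminus b(\Sigma)$, and $h_i$ accounts for two in the stated case. The last claim holds as $z_0\notin b(\Sigma)$.
\end{proof}

\subsection{Critical sets}

Fix a frame and a family $\cF$ of subsets of $Q$ that is closed under rotations and contains every nonempty subset of $V$. A set is \textit{critical} if it has minimum size among the nonempty unreachable members of $\cF$. The following will be used without reference.

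\begin{observation}
Let $Y$ be critical. Then every rotation of $Y$ is critical. If $Y=b(Y')$ with $Y'\in\cF$, then $|Y'|\ge|Y|$, and in the case of equality $Y'$ is critical.
\end{observation}

\begin{lemma}\label{lem:steer}
If no critical set contains $Z$, then no critical set is contained in $V$.
\end{lemma}
\begin{proof}
Suppose that $Y\subseteq V$ is critical. We always rotate so that $Y$ is aligned and $z_0\notin Y$. Then each set $Y^\Sigma$ below is a nonempty subset of $V$, so it belongs to $\cF$.

First, $Y$ does not contain two consecutive states of the bus. Otherwise, as $Z\not\subseteq Y$, we could arrange that $z_{-2},z_{-1}\in Y$ and $z_0\notin Y$, and $Y^{\{s_1\}}$ would be smaller than $Y$. Nor does $Y$ contain two consecutive states of a helper: after rotating them to $h_i,h'_i$, the set $Y^\emptyset$ would be smaller than $Y$.

It follows that a helper meeting $Y$ has two consecutive states outside $Y$, so it can be rotated to have $h_i,h'_i\notin Y$ and $p_i\in Y$. Do this for all such helpers, and rotate every other side cycle meeting $Y$ so that its port is in $Y$. Rotate the bus in any way with $z_0\notin Y$. Then $Y^\emptyset$ arises from $Y$ by interchanging $p_i$ and $z_i$ for all $1\le i\le R$, so it is again a critical subset of $V$. We call this step an \textit{exchange}.

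After an exchange if necessary, $Y$ meets the bus. Then $|Y|\ge2$, since the one-element subsets of the bus are rotations of $\{z_0\}$. We claim that one more exchange gives a critical set that contains $p_1$ and meets the bus.
\begin{itemize}
\itemsep0em
\item If $Y$ meets a side cycle $C_i$, rotate the bus so that $z_1\in Y$. Then $z_0\notin Y$, and the new set contains $p_1$ and $z_i$.
\item Otherwise $Y$ has two states on the bus. Rotate them to $z_1$ and $z_{1-d}$, where $2\le d\le q/2$. Again $z_0\notin Y$. As $R<q/2$, the state $z_{1-d}$ is not moved, so the new set contains $p_1$ and $z_{1-d}$.
\end{itemize}
Call the new set $Y$ again, and rotate it so that $z_{-1}\in Y$. Then $z_0\notin Y$, and $Y^{\{s_2\}}$ is smaller than $Y$, a contradiction.
\end{proof}

\subsection{Counting with masks}

A \textit{mask} is a set $D\subseteq V$ such that $D\cap Z\subseteq\{z_{-1}\}$ and every helper is contained in $D$ or disjoint from it. For a family $\cD$ of masks, let $\langle\cD\rangle$ be the family of those $X\subseteq V$ which have a rotation containing a member of $\cD$.

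\begin{proposition}\label{prop:count}
Suppose that cycles as in Definition \ref{def:frame} are given, with $k=2$. Let $\cD_1,\cD_2$ be families of masks, where some member of $\cD_1$ consists only of units, and assume that there are at least $|\cD_1|+|\cD_2|+2$ helpers. Then there is a frame on these cycles whose reachable sets are exactly
$$X\ \ (X\subseteq V),\qquad X\cup\{f_0\},\ X\cup\{f_1\}\ \ (X\in\langle\cD_1\rangle),\qquad X\cup\Phi\ \ (X\in\langle\cD_2\rangle).$$
\end{proposition}
\begin{proof}
Let $b(f_1)=b(z_0)=\emptyset$. Besides $s_1$ and $s_2$, use one spare state with image $D\cup\{f_0\}$ for each $D\in\cD_1$, and one with image $D\cup\Phi$ for each $D\in\cD_2$. The other spare states get empty images.

Let $\cF$ be the family in the statement. It contains $\{z_0\}$, it is closed under rotations, and it contains $b(Y)$ for every $Y\subseteq Q$. So all reachable sets lie in $\cF$. As $\emptyset=b(z_0)$ is reachable, it remains to show that there is no critical set.

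If $Y\in\cF$ meets $\Phi$, then it has an aligned rotation, again denoted by $Y$, for which some spare state $s$ satisfies
\begin{equation}\label{eq:flag}
Y\cap\Phi\subseteq b(s)\subseteq Y.
\end{equation}
Indeed, rotating a helper does not affect whether $Y$ contains a given mask. If $Z\not\subseteq Y$, then we can also require $z_0\notin Y$. The only demand that a mask can make on the bus is $z_{-1}\in Y$, and in that case we put the last state of a run of $Y$ at $z_{-1}$.

Suppose that a critical set $Y$ contains $Z$. We may assume that it is aligned. Take $\Sigma=\{s_1\}$ if $Y\subseteq V$, and $\Sigma=\{s_1,s\}$ with $s$ as in \eqref{eq:flag} otherwise. In both cases $|b(\Sigma)|>|\Sigma|$, so $Y^\Sigma$ is smaller than $Y$. Since $z_0,\ldots,z_R\in Y\setminus b(\Sigma)$, the set $Y^\Sigma$ contains $f_0$ and every port, hence every unit. It does not contain $f_1$. By the assumption on $\cD_1$ it belongs to $\cF$, a contradiction.

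By Lemma \ref{lem:steer}, any critical set $Y$ must therefore meet $\Phi$. Rotate it so that it is aligned, \eqref{eq:flag} holds and $z_0\notin Y$. Then $Y^{\{s\}}$ is a subset of $V$ of size at most $|Y|$. So it is critical, contrary to Lemma \ref{lem:steer}.
\end{proof}

Adding a path in front of the initial state is a standard device in this problem, see \cite{JJS,J11}. We check that it preserves minimality here.

\begin{lemma}\label{lem:padding}
If a frame constructed in Proposition \ref{prop:count} has $\nu$ states and $\beta$ reachable sets, then $\beta+j\in\Sp(\nu+j)$ for every $j\ge0$.
\end{lemma}
\begin{proof}
Put $c_0=z_0$, and add states $c_1,\ldots,c_j$ with $a(c_i)=\emptyset$ and $b(c_i)=\{c_{i-1}\}$. Make $c_j$ the initial state, and let $L$ be the accepted language. The reachable sets are the $\beta$ old ones, which include $\emptyset$, and $\{c_1\},\ldots,\{c_j\}$.

For an old state $v$, let $w_v$ be its word from Lemma \ref{lem:private}. It begins with $a$, so it is still private. For $i\ge1$, the word $w_{c_i}=b^iw_{z_0}$ is accepted from $c_i$, but not from any $c_{i'}$ with $i'>i$. These words distinguish all the reachable sets, so $\dsc(L)=\beta+j$.

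For each state $v\notin\Phi$, choose a word $u_v$ leading to $\{v\}$. For $v\in\Phi$, choose one leading to $V\cup\{v\}$. List the states in the following order: $f_0,f_1$, the states of $V$, and $c_1,\ldots,c_j$. Then $u_vw_v\in L$, while $u_vw_{v'}\notin L$ whenever $v'$ precedes $v$. By Lemma \ref{lem:standard}(b), $\nsc(L)=\nu+j$.
\end{proof}

\section{Construction: main part}\label{sec:main}

We next show that $3r$ sets can prescribe $r^3$ consecutive binary digits. This is the hypercube construction of \cite[Section 5]{KN}, in dimension three, adapted to count the subsets lying below a family of sets.

\begin{proposition}\label{prop:digits}
For every positive integer $r$ there are a set $\Omega$ with $|\Omega|<5r^3$ and an integer $\gamma_r$ with the following property. For every $w\in[0,2^{r^3}-1]$, one can choose at most $3r$ subsets of $\Omega$, called \textup{faces}, such that exactly $\gamma_r+w$ subsets of $\Omega$ are contained in some face.
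\end{proposition}

\begin{proof}
For $\bx\in[0,r-1]^3$ let $\sigma(\bx)=x_1+x_2r+x_3r^2$. This is a bijection onto $[0,r^3-1]$, so we can write
$$w=\sum_{\bx}\eps_{\bx}2^{\sigma(\bx)},\qquad \eps_{\bx}\in\{0,1\}.$$
Let $\Omega$ be the disjoint union of three ordered sets $O_1,O_2,O_3$ with $|O_i|=(r-1)r^{i-1}$, and of a four-element \textit{block} for each $\bx$. Thus $|\Omega|=5r^3-1$. Label the points in the block of $\bx$ by the four subsets of $\{1,2,3\}$ whose size has the parity of $\eps_{\bx}$. This is the checkered pattern.

For $i\in\{1,2,3\}$ and $t\in[0,r-1]$, the face $E(i,t)$ consists of
\begin{itemize}
\itemsep0em
\item the first $tr^{i-1}$ points of $O_i$, and all of $O_{i'}$ for $i'\ne i$;
\item the points whose label contains $i$, in the blocks of all $\bx$ with $x_i=t$.
\end{itemize}
By inclusion--exclusion, the number of sets contained in some face is
\begin{equation}\label{eq:ie}
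\sum_{J\ne\emptyset}(-1)^{|J|+1}\,2^{|E_J|},\qquad E_J=\bigcap_{(i,t)\in J}E(i,t),
\end{equation}
where $J$ runs over sets of index pairs. The part of $E_J$ in $O_1\cup O_2\cup O_3$ does not depend on $w$. For the part in the blocks there are three cases.

\medskip\noindent\textbf{Case 1: two pairs in $J$ have the same $i$.} Then $E_J$ meets no block.

\medskip\noindent\textbf{Case 2: the indices $i$ are distinct and $|J|\le2$.} A given $|J|$-element set is contained in $2^{2-|J|}$ even subsets of $\{1,2,3\}$, and in equally many odd ones. So $E_J$ has $r^{3-|J|}2^{2-|J|}$ points in the blocks, regardless of $w$.

\medskip\noindent\textbf{Case 3: $J=\{(1,x_1),(2,x_2),(3,x_3)\}$.} Then $E_J$ can meet only the block of $\bx$, in a point labelled $\{1,2,3\}$. Such a point exists if and only if $\eps_{\bx}=1$. Hence $|E_J|=\sigma(\bx)+\eps_{\bx}$, and this term of \eqref{eq:ie} equals $2^{\sigma(\bx)}+\eps_{\bx}2^{\sigma(\bx)}$.

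\medskip
Therefore \eqref{eq:ie} is the sum of $w$ and a number depending only on $r$.
\end{proof}

\begin{example}
For $r=1$, the faces are the edges of a triangle if $w=0$, and the edges of a three-edge star if $w=1$. They contain $7$ and $8$ sets, respectively.
\end{example}

\section{Construction: combination of multiple parts}\label{sec:comb}

This section proves the following proposition, which yields all of the spectrum except its two ends.

\begin{proposition}\label{prop:bulk}
There is an integer $m_0$ such that whenever $n\ge m_0+2$ and $2^{m_0}\le u\le\frac58\cdot2^n$, some frame constructed in Proposition \ref{prop:count} has $n$ states and exactly $2^n-u$ reachable sets.
\end{proposition}

Let $m=\min\{\lfloor\log u\rfloor,n-2\}$, so that
\begin{equation}\label{eq:m}
m\ge m_0\qquad\text{and}\qquad 2^m\le u\le\tfrac52\cdot2^m.
\end{equation}
All estimates below hold once $m$ is large enough, uniformly in $n$; this is what determines $m_0$. The flag cycle has two states, and $V=V'\sqcup K$ with $|V'|=m$ and $|K|=n-m-2$. Every set meeting $K$ will be reachable, so the $u$ missing sets will all lie in $V'\cup\Phi$.

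\subsection{The cycles}

Choose a prime $q$ with $m/8<q\le m/4$, and place a bus of length $q$ in $V'$. Let $\mathcal P$ be the set of primes $p$ with $m^{3/5}<p\le2m^{3/5}$. By the prime number theorem, $|\mathcal P|\ge2m^{2/5}$.

If $|K|\le5$, let $K$ consist of units. Otherwise $[|K|-5,|K|]$ contains three positive odd numbers, and at least two of them are not divisible by $q$. These two are coprime, so one of them is coprime to at least half of the primes in $\mathcal P$. Let $K$ consist of a cycle of this length and at most five units. Remove the prime factors of this length from $\mathcal P$. In both cases at least $m^{2/5}$ primes remain.

Now place helpers in $V'\setminus Z$ one at a time, with distinct lengths from $\mathcal P$, until at most $m/20$ states are left. The remaining states are units, and they form a set $U$ with
$$m/40\le|U|\le m/20.$$
The number of helpers lies between $\frac13m^{2/5}$ and $m^{2/5}$. All cycle lengths are pairwise coprime, and the number of side cycles satisfies
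$$R\le m/20+m^{2/5}+6<q/2.$$
So the cycles are as required in Definition \ref{def:frame}.

\subsection{The windows}

Put $\ell=\lceil\log^2m\rceil$, $M=m-\ell$ and $\rho=\lfloor(m/500)^{1/3}\rfloor$. We cover the digit positions $[0,M-5]$ by intervals $[e_j,e_j+r_j^3-1]$, called \textit{windows}, such that
\begin{equation}\label{eq:window}
e_j\ge0,\qquad 1\le r_j\le\rho,\qquad e_j+5r_j^3\le M.
\end{equation}
Start with $e_0=M-4$. While $e_{j-1}>0$, let $r_j\le\rho$ be the largest integer with $4r_j^3\le M-e_{j-1}$, and put $e_j=\max\{e_{j-1}-r_j^3,0\}$. The windows with $j\ge1$ cover $[0,M-5]$ and satisfy \eqref{eq:window}; when $e_j=0$ we use $5\rho^3\le M$.

The case $r_j=\rho$ occurs $O(1)$ times. In every other step $r_j^3>(M-e_{j-1})/32$, so $M-e_j>\frac{33}{32}(M-e_{j-1})$ unless it is the last step. Thus there are $O(\log m)$ windows, and in particular at most $\ell$.

Fix a set $S=\{v_1,\ldots,v_\ell\}\subseteq U$ of \textit{selectors}, and let $B=V'\setminus(S\cup Z)$. For each window $j$, identify the ground set of Proposition \ref{prop:digits} for $r=r_j$ with a set $\Omega_j\subseteq U\setminus S$. These sets may overlap. Call the window \textit{high} if $e_j\ge q$, and \textit{low} otherwise. Choose a union of cycles $P_j\subseteq B\setminus\Omega_j$ with
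$$|P_j|=\begin{cases}e_j-q&\text{if the window is high,}\\ e_j&\text{if the window is low.}\end{cases}$$
To see that this is possible, note that $|B\setminus\Omega_j|\ge M-q-5r_j^3$. This is at least $e_j-q$ by \eqref{eq:window}, and it is also at least $q$. Furthermore, $B\setminus\Omega_j$ consists of helpers of length at most $2m^{3/5}$ and of at least $m/40-\ell-m/100\ge2m^{3/5}$ units. Hence it contains a union of cycles of every size up to $|B\setminus\Omega_j|$.

\subsection{The masks and the count}

\begin{proof}[Proof of Proposition \ref{prop:bulk}]
For each cycle of $K$, put the one-element set formed by its port into both $\cD_1$ and $\cD_2$. Then $\langle\cD_1\rangle$ and $\langle\cD_2\rangle$ contain every subset of $V$ that meets $K$. Let $N_i$ be the number of subsets of $V'$ in $\langle\cD_i\rangle$, once all masks have been added. By Proposition \ref{prop:count}, the number of unreachable sets will be
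\begin{equation}\label{eq:missing}
3\cdot2^m-2N_1-N_2.
\end{equation}

The family $\cD_1$ sets the leading digits. Let $T=\ell+5$, apply Lemma \ref{lem:threshold} to a $T$-element subset of $U$, and add the resulting masks to $\cD_1$. They consist only of units. For any $\lambda\in[1,2^T]$ of our choice, we obtain
\begin{equation}\label{eq:coarse}
2N_1=\lambda\,2^{m-T+1}=\lambda\,2^{M-4}.
\end{equation}

The family $\cD_2$ sets the other digits. For each window $j$ choose $w_j\in[0,2^{r_j^3}-1]$, and take the faces in $\Omega_j$ given by Proposition \ref{prop:digits} for $w_j$. Add the following masks to $\cD_2$:
\begin{itemize}
\itemsep0em
\item the set $S$;
\item the set $(S\setminus\{v_j\})\cup\bigl(B\setminus(E\cup P_j)\bigr)$, for each window $j$ and each of its faces $E$;
\item the set $(S\setminus\{v_j\})\cup\{z_{-1}\}$, for each low window $j$.
\end{itemize}
Masks of the first two kinds are unions of cycles, so they are invariant under rotation.

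We count the sets $X\subseteq V'$ in $\langle\cD_2\rangle$ according to $S\setminus X$, which has at most one element. All $2^M$ sets containing $S$ are counted. If $S\setminus X=\{v_j\}$, then only the masks of window $j$ matter, and nothing is counted if there is no such window. The set $X$ contains a mask of the second kind if and only if $B\setminus X\subseteq E\cup P_j$ for some face $E$. This allows $2^{|P_j|}(\gamma_{r_j}+w_j)$ choices for $X\cap B$.

In a high window $X\cap Z$ is arbitrary, so the contribution is
$$2^q\cdot2^{|P_j|}(\gamma_{r_j}+w_j)=2^{e_j}(\gamma_{r_j}+w_j).$$
In a low window every $X$ meeting the bus is counted because of the third kind of mask. The faces then matter only if $X\cap Z=\emptyset$, and the contribution is
$$(2^q-1)2^{|B|}+2^{e_j}(\gamma_{r_j}+w_j).$$
Altogether,
\begin{equation}\label{eq:fine}
N_2=c+\sum_j2^{e_j}w_j,
\end{equation}
where $c$ does not depend on the numbers $w_j$, and $0\le c\le N_2\le(\ell+1)2^M$.

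As the windows cover $[0,M-5]$, the sum in \eqref{eq:fine} can be made equal to any element of $[0,2^{M-4}-1]$. Together with \eqref{eq:coarse}, this shows that $2N_1+N_2$ can be any element of
$$[c+2^{M-4},\ c+2^{m+1}]\supseteq[2^{m-1},2^{m+1}].$$
By \eqref{eq:m}, we can therefore make \eqref{eq:missing} equal to $u$. Finally,
$$|\cD_1|+|\cD_2|+2=O(\ell\rho)=O(m^{1/3}\log^2m),$$
which is less than the number of helpers. So Proposition \ref{prop:count} does apply.
\end{proof}

\section{The two ends of the spectrum}\label{sec:ends}

\begin{proposition}\label{prop:low}
For every $n\ge2$, we have $[n,2n-1]\subseteq\Sp(n)$.
\end{proposition}
\begin{proof}
The words of length divisible by $n$ form a language with $\dsc=\nsc=n$. Now let $1\le e\le n-1$. Take the states $1,\ldots,n$, where $1$ is initial and $n$ is final. Let $a(i)=\{i+1\}$ for $i<n$, and if $e\ge2$, let $b(1)=\{2,n-e+2\}$. There are no other transitions.

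The reachable sets are $\emptyset$, the $n$ singletons, and the $e-1$ pairs $\{2+i,n-e+2+i\}$ with $0\le i\le e-2$. The word $a^{n-i}$ is private for $i$, so $\dsc(L)=n+e$. The language is finite and contains $a^{n-1}$. An accepting path of this word cannot repeat a state in any automaton for $L$, so $\nsc(L)=n$.
\end{proof}

\begin{proposition}\label{prop:high}
For every fixed $u\ge0$, we have $2^n-u\in\Sp(n)$ for all sufficiently large $n$.
\end{proposition}
\begin{proof}
As $2^n-u>2^{n-1}$, by \eqref{eq:subset} it is enough to give an $n$-state automaton whose language has $\dsc(L)=2^n-u$. The case $u=0$ is the classical result of \cite{Lupanov,MF,Moore}.

\medskip\noindent\textbf{Case 1: $u\in\{1,2\}$.} These values are also covered by \cite{IKT}. Let $a$ rotate a cycle $Z=(z_0,\ldots,z_{n-2})$ and fix one more state $f$. Put $b(f)=\{z_0\}$, $b(z_0)=\{f,z_1\}$, and $b(z_i)=\{z_i\}$ for $i\ne0$. Let $z_0$ be the only final state. Powers of $a$ are private words for the states of $Z$, and $b$ is private for $f$.

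Both letters map sets meeting $Z$ to sets meeting $Z$. We show by induction on size that every such set $Y$ can be reached from $z_0$; this is clear for singletons. If $f\in Y$, rotate so that $z_1\in Y$. Then $Y$ is the image under $b$ of the smaller set obtained from $Y\setminus\{f,z_0,z_1\}$ by adding $z_0$, and also $f$ if $z_0\in Y$. If $f\notin Y$ and $|Y|\ge2$, rotate so that $z_0\in Y$. Then $Y=b((Y\setminus\{z_0\})\cup\{f\})$, and the previous case applies. So there are $2^n-2$ reachable sets if $z_0$ is initial, and $2^n-1$ if $f$ is initial.

\medskip\noindent\textbf{Case 2: $u\ge3$.} We use a frame with $k=u-1$. Take $k+2$ helpers whose lengths are distinct primes greater than $k$, and a bus of prime length between $3n/4$ and $7n/8$. The remaining states are units, so $R\le n/4<q/2$. Let $b(f_j)=\{f_j\}$ for $j\ge1$, and $b(z_0)=\{z_{-1}\}$. The $k$ spare states other than $z_0,s_1,s_2$ get the images
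$$\{f_0,z_{-1}\},\qquad\{f_0,f_d\}\quad(1\le d\le k-1).$$

Let $\cF$ consist of all sets except $\emptyset$ and the $k$ one-element subsets of $\Phi$. Thus $|\cF|=2^n-u$, and every set meeting $V$ lies in $\cF$. No state has an empty image under $b$. Also, $b(v)$ is a one-element subset of $\Phi$ only if $v\in\Phi$ and $b(v)=\{v\}$. Hence $\cF$ is closed under both letters, and it contains all reachable sets. By Lemmas \ref{lem:standard}(a) and \ref{lem:private}, it suffices to exclude critical sets. We take all rotations below to be aligned.

Let $Y$ be critical and suppose that it meets $\Phi$. If $Y$ has two states in $\Phi$, or if it meets the bus, then after a rotation it contains one of the displayed images $b(s)$. Then $Y^{\{s\}}\in\cF$ is smaller than $Y$, which is impossible. So $Y$ has exactly one state in $\Phi$, misses the bus, and meets some side cycle $C_i$. Rotate so that $f_0\notin Y$. If $C_i$ is a helper with two consecutive states in $Y$, rotate them to $h_i,h'_i$; then $Y^\emptyset\in\cF$ is smaller than $Y$. Otherwise we can arrange $p_i\in Y$, as in the proof of Lemma \ref{lem:steer}. Then $Y^\emptyset$ is a critical set meeting both $\Phi$ and the bus, which we have just excluded.

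So every critical set $Y$ lies in $V$. It does not contain $Z$, since then $Y^{\{s_1\}}\in\cF$ would be smaller than $Y$. By Lemma \ref{lem:steer}, there is no critical set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:subset}, $\Sp(n)\subseteq[n,2^n]$. For $m_0+2\le\nu\le n$, Proposition \ref{prop:bulk} and Lemma \ref{lem:padding} give
$$\Sp(n)\supseteq\left[n-\nu+\tfrac38\cdot2^\nu,\ n-\nu+2^\nu-2^{m_0}\right].$$
The intervals for consecutive values of $\nu$ overlap, because $\frac38\cdot2^{\nu+1}\le2^\nu-2^{m_0}$. Hence
$$\Sp(n)\supseteq[n+2^{m_0+1},\ 2^n-2^{m_0}].$$
For $n>2^{m_0+1}$, the smaller values are given by Proposition \ref{prop:low}. The larger values are $2^n-u$ with $0\le u<2^{m_0}$. There are only finitely many such $u$, so Proposition \ref{prop:high} gives all of them once $n$ is large enough.
\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} and the result of Geffert \cite{G2} show that, for large automata, magic numbers are a feature of the one-letter alphabet alone. Our threshold $n_0$ is effective but very large, and the proof does not decide the finitely many remaining cases.

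\begin{question}
Is $\Sp(n)=[n,2^n]$ for every $n\ge1$?
\end{question}

Our automata have $O(n^{4/3}\log^2n)$ transitions, and all but $O(n)$ of them come from the masks. It is natural to ask how sparse the witnesses can be.

\begin{question}
Can every $\alpha\in\Sp(n)$ be attained by a minimal $n$-state automaton over two letters with $O(n)$ transitions?
\end{question}

\begin{thebibliography}{99}
\itemsep0em

\bibitem{Birget} J.-C. Birget, Intersection and union of regular languages and state complexity, \textit{Inform. Process. Lett.} 43 (1992), 185--190.

\bibitem{CGM} L. S. Chandran, R. Gajjala, K. S. Meel, CNFs and DNFs with exactly $k$ solutions, arXiv:2506.07268 (2025).

\bibitem{G1} V. Geffert, State hierarchy for one-way finite automata, \textit{J. Autom. Lang. Comb.} 12 (2007), 139--145.

\bibitem{G2} V. Geffert, Magic numbers in the state hierarchy of finite automata, \textit{Inform. and Comput.} 205 (2007), 1652--1670.

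\bibitem{HJK} M. Holzer, S. Jakobi, M. Kutrib, The magic number problem for subregular language families, \textit{Internat. J. Found. Comput. Sci.} 23 (2012), 115--131.

\bibitem{IKT} K. Iwama, Y. Kambayashi, K. Takaki, Tight bounds on the number of states of DFAs that are equivalent to $n$-state NFAs, \textit{Theoret. Comput. Sci.} 237 (2000), 485--494.

\bibitem{IMP} K. Iwama, A. Matsuura, M. Paterson, A family of NFAs which need $2^n-\alpha$ deterministic states, \textit{Theoret. Comput. Sci.} 301 (2003), 451--462.

\bibitem{JJS} J. Jir\'asek, G. Jir\'askov\'a, A. Szabari, Deterministic blow-ups of minimal nondeterministic finite automata over a fixed alphabet, \textit{Internat. J. Found. Comput. Sci.} 19 (2008), 617--631.

\bibitem{J01} G. Jir\'askov\'a, Note on minimal finite automata, \textit{Proc. MFCS 2001}, LNCS 2136, 421--431.

\bibitem{J08} G. Jir\'askov\'a, On the state complexity of complements, stars, and reversals of regular languages, \textit{Proc. DLT 2008}, LNCS 5257, 431--442.

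\bibitem{J11} G. Jir\'askov\'a, Magic numbers and ternary alphabet, \textit{Internat. J. Found. Comput. Sci.} 22 (2011), 331--344.

\bibitem{KN} B. Kov\'acs, Z. L. Nagy, Cardinalities of the total number of independent sets, arXiv preprint (May 2025).

\bibitem{Lupanov} O. B. Lupanov, A comparison of two types of finite sources (in Russian), \textit{Problemy Kibernetiki} 9 (1963), 321--326.

\bibitem{MS} A. Matsuura, Y. Saito, Equivalent transformation of minimal finite automata over a two-letter alphabet, \textit{Proc. DCFS 2008}.

\bibitem{MF} A. R. Meyer, M. J. Fischer, Economy of description by automata, grammars, and formal systems, \textit{Proc. 12th Symposium on Switching and Automata Theory} (1971), 188--191.

\bibitem{Moore} F. R. Moore, On the bounds for state-set size in the proofs of equivalence between deterministic, nondeterministic, and two-way finite automata, \textit{IEEE Trans. Comput.} C-20 (1971), 1211--1214.

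\bibitem{NPS} M. Neve, A. Pokrovskiy, A. Shapiro, Range of clique counts in graphs, arXiv:2609.21739 (2026).

\bibitem{RS} M. O. Rabin, D. Scott, Finite automata and their decision problems, \textit{IBM J. Res. Develop.} 3 (1959), 114--125.

\end{thebibliography}

\end{document}
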